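# Peierls' substitution near the bottom of the spectrum by an intertwining argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a periodic Schrödinger operator in the plane be placed in a magnetic field $\epsilon B_0+\kappa\epsilon B(\epsilon x)$. Cornean, Helffer and Purice showed that, in an energy window of size $O(\epsilon)$ at the bottom of the spectrum, it can be replaced by the magnetic quantization of a periodic function, with spectral error $O(\kappa\epsilon+\epsilon^2)$. We give a short proof, valid on a window independent of $\epsilon$. It rests on one explicit operator which almost intertwines the two Hamiltonians. No Wannier basis, Feshbach–Schur reduction or pseudodifferential calculus is needed. We also examine the end points of the window, where the original formulation needs a qualification.

## 1. Introduction

### 1.1 Background and plan of the paper

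The rule of Peierls [Pe] and Luttinger [Lu] describes a Bloch band $\lambda_0(\theta)$ in a weak magnetic field by the operator $\lambda_0(-i\nabla-A)$. For constant fields and isolated bands with localized Wannier functions, it was justified by Nenciu [Ne2] and by Helffer and Sjöstrand [HS]. Slowly varying perturbations were treated in [PST].

Cornean, Helffer and Purice studied the bottom of the spectrum for an almost constant field in [CHP1]. In [CHP2] they removed the assumptions that the lowest band is isolated and topologically trivial. Their proof extends the Bloch eigenvector to a global section and orthonormalizes two families of magnetic Wannier functions. It then performs a Feshbach–Schur reduction and linearizes it in the energy. The resulting operators are controlled by the magnetic pseudodifferential calculus. Their later work on conical crossings [CHP3] and on isolated families of bands [CHP4] also relies on Schur complements and this calculus. Meng [Me] builds quasimodes from local Bloch data alone, which locates spectrum but does not exclude it.

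We reprove the main theorem of [CHP2] by mapping approximate eigenvectors of each operator directly to approximate eigenvectors of the other. The map need not be isometric, so it can be built from a Bloch function cut off near the minimum. The cutoff creates no error term if it is a function of the band energy.

Several ingredients are borrowed:

- The expansion of magnetic phases is Nenciu's method [Ne2, Ne3].
- The two-term ansatz and its solvability condition are those of the WKB theory of Bloch electrons [Bu, GRT]. The correction they produce is the known sum of the Rammal–Wilkinson and Berry terms [RB, PST].
- Localization on the scale $\epsilon^{-1/2}$ with local gauges goes back to [AS, Ne1]; see also [CP].
- Lifting the bottom of the band by a rank one term in each fiber is an idea of [CHP2, Section 7].

The paper is organized as follows.

- Section 2 states the results.
- Section 3 constructs the corrected Bloch function.
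- Section 4 contains an abstract comparison lemma.
- Section 5 expands the magnetic kernels.
- Section 6 checks the conditions of the lemma and proves the theorem.
- Section 7 deals with the end points of the window. It is not used in the proof of the theorem.

### 1.2 Notation

We write $D=-i\nabla_x$, $v\wedge w=v_1w_2-v_2w_1$, $v^\perp=(-v_2,v_1)$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. Scalar products are antilinear in the first factor.

Let $\Gamma\subset\mathbb R^2$ be a lattice with cell $\Omega$ and dual lattice $\Gamma_*$. Put $\mathbb T=\mathbb R^2/\Gamma$ and $\mathbb T_*=\mathbb R^2/\Gamma_*$. The letter $Y$ denotes a coset $t+\Gamma$. Constants never depend on $\epsilon$, $\kappa$ or $Y$, and $O(\cdot)$ refers to the operator norm when applied to operators.

By Schur's test, a kernel bounded by $\eta\langle x-y\rangle^{-3}$ defines an operator of norm $O(\eta)$ between any two of the spaces $L^2(\mathbb R^2)$ and $\ell^2(Y)$. This remains true for kernels with values in a Hilbert space.

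### 1.3 The Hamiltonians

Let $V_\Gamma$ and $A^\Gamma$ be smooth, real and $\Gamma$-periodic. Let $B_0>0$, and let $B$ be real, smooth and bounded with all its derivatives. For $\epsilon,\kappa\in[0,1]$, let $\mathcal A$ be a smooth vector potential of the field
$$\mathcal B(x)=\epsilon B_0+\kappa\epsilon B(\epsilon x).$$
With $P=D-A^\Gamma$ we set
$$H^0=P^2+V_\Gamma,\qquad H=H^{\epsilon,\kappa}=(P-\mathcal A)^2+V_\Gamma .$$
Both operators are essentially self-adjoint on $C_0^\infty(\mathbb R^2)$. We abbreviate
$$h=\epsilon B_0,\qquad \delta=\kappa\epsilon+\epsilon^2,\qquad \Lambda(x,y)=\exp\Big(-i\int_{[x,y]}\mathcal A\Big).$$

The magnetic Weyl quantization of a smooth periodic function $\ell(\xi)=\sum_{\gamma\in\Gamma}\hat\ell(\gamma)e^{-i\xi\cdot\gamma}$ is
$$(\mathfrak{Op}^{\epsilon,\kappa}(\ell)f)(x)=\sum_{\gamma\in\Gamma}\hat\ell(\gamma)\Lambda(x,x-\gamma)f(x-\gamma).\tag{1.1}$$
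The same formula defines an operator $M_\ell$ on each $\ell^2(Y)$, self-adjoint if $\ell$ is real. Thus $\mathfrak{Op}^{\epsilon,\kappa}(\ell)$ is the direct integral of the operators $M_\ell$ over the cosets $t+\Gamma$, $t\in\Omega$.

### 1.4 The Bloch–Floquet decomposition

We use the following standard facts [RS, XIII.16]. Let $\Omega_*$ be a cell of $\Gamma_*$, with normalized measure $d\xi/|\Omega_*|$. The maps
$$F\mapsto |\Omega_*|^{-1}\int_{\Omega_*}e^{i\xi\cdot x}F(x,\xi)\,d\xi,\qquad c\mapsto\sum_{y\in Y}e^{-i\xi\cdot y}c(y)\tag{1.2}$$
are unitary from $L^2(\Omega_*;L^2(\mathbb T))$ to $L^2(\mathbb R^2)$ and from $\ell^2(Y)$ to $L^2(\Omega_*)$, respectively. The first one decomposes $H^0$ into the operators
$$\widetilde H(\xi)=(P+\xi)^2+V_\Gamma\quad\text{on }L^2(\mathbb T).$$
Their eigenvalues $\lambda_0(\xi)\le\lambda_1(\xi)\le\dots$ are continuous on $\mathbb T_*$. A simple eigenvalue is locally smooth and has a normalized eigenfunction which is smooth in $(x,\xi)$.

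## 2. The main results

### 2.1 Statements

**Hypothesis 2.1.** The function $\lambda_0$ attains its minimum $0$ at a single point $\theta_0\in\mathbb T_*$. This minimum is non-degenerate: the eigenvalue $\lambda_0(\theta_0)$ is simple and $\operatorname{Hess}\lambda_0(\theta_0)>0$.

This is the setting of [CHP2]. We center $\Omega_*$ at $\theta_0$ and put $\Sigma_s=\{\xi\in\Omega_*:\lambda_0(\xi)<s\}$.

**Theorem 2.2.** *Under Hypothesis 2.1 there are $b,\epsilon_0,C_0>0$ and smooth real functions $\lambda,\mu$ on $\mathbb T_*$ such that $\lambda^\epsilon=\lambda+\epsilon B_0\mu$ has the following properties.*

*(i) Let $(\epsilon,\kappa)\in(0,\epsilon_0]\times[0,1]$. Every $E<b$ which belongs to one of the sets $\sigma(H^{\epsilon,\kappa})$ and $\sigma(\mathfrak{Op}^{\epsilon,\kappa}(\lambda^\epsilon))$ lies within $C_0(\kappa\epsilon+\epsilon^2)$ of the other set.*

*(ii) For every $m$ there is $C_m$ such that $|\partial^\alpha\lambda^\epsilon-\partial^\alpha\lambda_0|\le C_m\epsilon$ on $\Sigma_b$ for $|\alpha|\le m$.*

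In [CHP2] the comparison is expressed through the Hausdorff distance $d_H$ of two truncated spectra. To state it in that form, we set $d_H(\emptyset,\emptyset)=0$ and introduce the rescaled Landau levels
$$e_n=B_0\big(\omega(n+\tfrac12)+\mu(\theta_0)\big),\qquad \omega=\sqrt{\det\operatorname{Hess}\lambda_0(\theta_0)},\qquad n=0,1,\dots$$

**Corollary 2.3.** *For every integer $N\ge1$ there are $\epsilon_N\in(0,b/N)$ and $\kappa_N\in(0,1)$ such that, for $(\epsilon,\kappa)\in(0,\epsilon_N]\times(0,\kappa_N]$,*
$$d_H\big(\sigma(H^{\epsilon,\kappa})\cap I,\ \sigma(\mathfrak{Op}^{\epsilon,\kappa}(\lambda^\epsilon))\cap I\big)\le 3C_0(\kappa\epsilon+\epsilon^2).\tag{2.1}$$
*Here $I=[0,N\epsilon]$ if neither $0$ nor $N$ is one of the $e_n$. Otherwise $I$ is this interval, lengthened at each end by at most $C_0(\kappa\epsilon+\epsilon^2)$.*

For a given $H^0$, an equality $e_n=N$ occurs only for countably many $B_0$. The equality $e_n=0$ never occurs when $A^\Gamma=0$ (see Section 3).

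**Remark 2.4.** Theorem 2.2 of [CHP2] is printed with $I=[0,N\epsilon]$ for all $N$. The argument there bounds the distance from a point of one spectrum to the *whole* of the other; see the two steps in the proof of its Proposition 4.2. It does not prevent the nearby point from falling just outside the window. Part (i) above contains that estimate, on a larger window.

When an end point is exactly a Landau level, we do not prove (2.1) for the unlengthened interval. It cannot be deduced from an approximation with error $O(\epsilon^2)$. Indeed, take $A^\Gamma=0$, $V_\Gamma=B=0$, $B_0=N=1$ and $\kappa=\epsilon$. Then $\sigma(H)\cap[0,\epsilon]=\{\epsilon\}$, and (i) gives $\mathfrak{Op}^{\epsilon,\kappa}(\lambda^\epsilon)\ge\epsilon-2C_0\epsilon^2$. The symbol $\lambda^\epsilon+3C_0\epsilon^2$ is an equally good approximation, yet its operator has no spectrum in $[0,\epsilon]$. In the main theorem of [CHP3] the end points are likewise placed in gaps.

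### 2.2 Outline of the proof

Put $L=M_{\lambda^\epsilon}$. On every coset we construct $U:\ell^2(Y)\to L^2(\mathbb R^2)$ such that
$$HU-UL=O(\delta),\qquad L+U^*U\ge2b,\qquad H+UU^*\ge 2b .\tag{2.2}$$
The first relation says that $U$ and $U^*$ transport approximate eigenvectors. The other two say that vectors of energy below $b$ keep a fixed part of their norm in the process.

## 3. The corrected Bloch function

The sets $\overline{\Sigma_s}$ shrink to $\{\theta_0\}$ as $s\to0$. We can therefore fix $b\in(0,1/3]$ and an open disc $\mathcal O$, with $\overline{\Sigma_{4b}}\subset\mathcal O\subset\Omega_*$, on which $\lambda_0$ is simple, $\lambda_1\ge3b$, and there is a smooth normalized eigenfunction $\phi(x,\xi)$ for $\lambda_0$.

An *amplitude* is a smooth function $u(x,\xi)$ on $\mathbb T\times\mathbb R^2$ which vanishes for $\xi$ outside a compact subset of $\Sigma_{4b}$. From now on $\partial_j$ and $\nabla$ act on $\xi$. In particular, $\partial_j\widetilde H=2(P_j+\xi_j)$. We write
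$$\{F,u\}=\tfrac i2\big((\partial_1F)\,\partial_2u-(\partial_2F)\,\partial_1u\big),$$
where $F$ is $\widetilde H$, a function of $\xi$, or a sum of the two.

On $\mathcal O$ put $G=\widetilde H-\lambda_0$ and $\mu_0=\langle\phi,\{\widetilde H+\lambda_0,\phi\}\rangle$. Differentiating $G\phi=0$ gives $(\partial_jG)\phi=-G\partial_j\phi$. Since $\widetilde H+\lambda_0=G+2\lambda_0$, we obtain
$$\mu_0=\operatorname{Im}\langle\partial_1\phi,G\,\partial_2\phi\rangle+i\,\nabla\lambda_0\wedge\langle\phi,\nabla\phi\rangle .\tag{3.1}$$
This is real, because $\|\phi\|=1$ makes $\langle\phi,\nabla\phi\rangle$ purely imaginary. If $A^\Gamma=0$, then $\theta_0=0$. At that point $G$ is real, $\phi$ can be taken real, and $G\partial_j\phi=-2D_j\phi$ is imaginary. Hence $\mu_0(\theta_0)=0$ in this case.

Choose $\psi\in C_0^\infty(\mathcal O;[0,1])$ equal to $1$ on $\Sigma_{4b}$. Define $\lambda$ and $\mu$ as the periodic extensions of
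$$\lambda=\psi\lambda_0+1-\psi,\qquad \mu=\psi\mu_0 .$$
Finally, choose a real $\zeta\in C_0^\infty((-1,4b))$ equal to $1$ on $[0,3b]$. Put $\chi=\zeta\circ\lambda_0$ on $\Omega_*$ and $\chi=0$ elsewhere. Then $u_0=\chi\phi$ is an amplitude.

**Lemma 3.1.** *There is an amplitude $u_1$ such that*
$$(\widetilde H-\lambda)u_0=0,\qquad (\widetilde H-\lambda)u_1+\{\widetilde H+\lambda,u_0\}=\mu u_0 .$$

*Proof.* The first identity is clear. Put $r=\mu u_0-\{\widetilde H+\lambda,u_0\}$. On $\Sigma_{4b}$ we have $\langle\phi,\partial_j(\widetilde H+\lambda)\phi\rangle=2\partial_j\lambda_0$, so
$$\langle\phi,r\rangle=-i\,\nabla\lambda_0\wedge\nabla\chi=0,$$
because $\chi$ is a function of $\lambda_0$. Hence $u_1=(G+|\phi\rangle\langle\phi|)^{-1}r$ is orthogonal to $\phi$ and solves $Gu_1=r$. It is smooth by elliptic regularity, and it vanishes for $\xi\notin\operatorname{supp}\chi$. ∎

To an amplitude $u$ we associate the kernel
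$$K_u(x,y)=|\Omega_*|^{-1}\int e^{i\xi\cdot(x-y)}u(x,\xi)\,d\xi .$$
Integration by parts shows that $K_u$ and all its derivatives are $O(\langle x-y\rangle^{-m})$ for every $m$. Let $T^\circ:\ell^2(Y)\to L^2(\mathbb R^2)$ have kernel $K_{u_0}(x,y)$, and let $M^\circ$ be the matrix $\hat\lambda(y'-y)$ on $\ell^2(Y)$.

**Lemma 3.2.** *We have $M^\circ+T^{\circ*}T^\circ\ge3b$ and $H^0+T^\circ T^{\circ*}\ge3b$.*

*Proof.* In the representations (1.2), $T^\circ$ is multiplication by the vector $u_0(\cdot,\xi)$. The two operators therefore have fibers $\lambda+\chi^2$ and $\widetilde H+\chi^2|\phi\rangle\langle\phi|$. On $\Sigma_{3b}$ we have $\chi=1\ge3b$ and $\lambda_1\ge3b$. Outside $\Sigma_{3b}$ we have $\lambda\ge3b$ and $\widetilde H\ge 3b$. ∎

## 4. An abstract comparison argument

**Lemma 4.1.** *Let $H_1,H_2$ be self-adjoint operators in two Hilbert spaces, and let $W$ be a bounded operator from the second space to the first, with $W\mathcal D(H_2)\subset\mathcal D(H_1)$. Assume that*
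$$\|H_1W-WH_2\|\le\eta,\qquad H_2+W^*W\ge2b .$$
*Then every $E\in\sigma(H_2)$ with $E<b$ satisfies $\operatorname{dist}(E,\sigma(H_1))\le\eta/\sqrt b$.*

*Proof.* Take unit vectors $v_n$ with $(H_2-E)v_n\to0$. For large $n$,
$$\|Wv_n\|^2\ge2b-\langle v_n,H_2v_n\rangle\ge b .$$
On the other hand, $\|(H_1-E)Wv_n\|\le\eta+o(1)$. The spectral theorem gives the claim. ∎

## 5. The magnetic kernels

We need two identities for the phase. Differentiating the line integral gives
$$(D_x-\mathcal A(x))\,\Lambda(x,y)=\Lambda(x,y)\,(D_x-a(x,y)),\qquad a(x,y)=(x-y)^\perp\int_0^1 s\,\mathcal B(y+s(x-y))\,ds .\tag{5.1}$$
In particular,
$$|a|\le C\epsilon|x-y|,\qquad \big|a-\tfrac h2(x-y)^\perp\big|+|\operatorname{div}_xa|\le C\kappa\epsilon|x-y| .$$

By Stokes' theorem,
$$\Lambda(x,z)\Lambda(z,y)=\Lambda(x,y)e^{i\Phi},\qquad |\Phi|\le C\epsilon|z-y||x-z|,\tag{5.2}$$
where $\Phi$ is the flux of $\mathcal B$ through the oriented triangle $(y,z,x)$. This triangle has signed area $\frac12(z-y)\wedge(x-z)$, so
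$$e^{i\Phi}=1+\tfrac{ih}2(z-y)\wedge(x-z)+O\big(\delta\langle z-y\rangle^2\langle x-z\rangle^2\big).\tag{5.3}$$

For an amplitude $u$, let $T_u:\ell^2(Y)\to L^2(\mathbb R^2)$ be the operator with kernel $\Lambda(x,y)K_u(x,y)$. Its norm is $O(1)$.

**Lemma 5.1.** *For every amplitude $u$ and every smooth periodic $\ell$, the range of $T_u$ lies in $\mathcal D(H)$, and*
$$HT_u=T_{\widetilde Hu}+hT_{\{\widetilde H,u\}}+O(\delta),\qquad T_uM_\ell=T_{\ell u}-hT_{\{\ell,u\}}+O(\delta).$$

*Proof.* The definition of $K_u$ gives
$$H^0K_u=K_{\widetilde Hu},\qquad P_jK_u=\tfrac12K_{(\partial_j\widetilde H)u},\qquad (x-y)_jK_u=K_{i\partial_ju},$$
where $H^0$ and $P_j$ act on $x$. By (5.1), the kernel of $HT_u$ is $\Lambda(x,y)$ times
$$\big(H^0-2a\cdot P+i\operatorname{div}_xa+|a|^2\big)K_u=H^0K_u-h\,(x-y)\wedge P\,K_u+O(\delta\langle x-y\rangle^{-3}).$$
Moreover,
$$-(x-y)\wedge P\,K_u=\big(P_1(x-y)_2-P_2(x-y)_1\big)K_u=K_{\{\widetilde H,u\}} .$$
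Schur's test gives the first formula. It also shows that $HT_uc$, computed as a distribution, lies in $L^2$. Hence $T_uc\in\mathcal D(H)$.

By (5.2) and (5.3) with $z=y+\gamma$, the kernel of $T_uM_\ell$ is $\Lambda(x,y)$ times
$$\sum_\gamma\hat\ell(\gamma)\Big(1+\tfrac{ih}2\,\gamma\wedge(x-y-\gamma)\Big)K_u(x,y+\gamma)+O(\delta\langle x-y\rangle^{-3}).$$
We have $K_u(x,y+\gamma)=K_{e^{-i\xi\cdot\gamma}u}(x,y)$ and $\sum_\gamma\gamma\,\hat\ell(\gamma)e^{-i\xi\cdot\gamma}=i\nabla\ell$. The sum therefore equals
$$K_{\ell u}+\tfrac{ih}2K_{(i\nabla\ell)\wedge(i\nabla u)}=K_{\ell u}-hK_{\{\ell,u\}} .$$
Schur's test gives the second formula. ∎

## 6. Checking the conditions, and proof of Theorem 2.2

We define
$$U=T_{u_0}+hT_{u_1},\qquad L=M_\lambda+hM_\mu .$$

**Proposition 6.1.** *If $\epsilon$ is small enough, then (2.2) holds for all $\kappa\in[0,1]$ and all cosets $Y$.*

*Proof.* **Step 1: the intertwining relation.** Since $h^2=O(\delta)$, Lemma 5.1 gives
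$$HU-UL=T_{(\widetilde H-\lambda)u_0}+h\,T_{(\widetilde H-\lambda)u_1+\{\widetilde H+\lambda,u_0\}-\mu u_0}+O(\delta).$$
Both amplitudes vanish by Lemma 3.1.

**Step 2: removing the field locally.** Fix a real $g\in C_0^\infty(\mathbb R^2)$ with $\int g^2=1$. For $z\in\mathbb R^2$ put
$$g_z(x)=\sqrt\epsilon\,g(\sqrt\epsilon(x-z)),\qquad j_z(x)=g_z(x)\Lambda(z,x).$$
Let $\mathcal H$ be $L^2(\mathbb R^2)$ or $\ell^2(Y)$. Since $\int|j_z(x)|^2dz=1$, the map $J:f\mapsto(j_zf)_z$ is an isometry from $\mathcal H$ into $L^2(dz;\mathcal H)$. Operators act on the latter space pointwise in $z$.

Whenever $g_z(x)\ne0$ we have $|x-z|\le C\epsilon^{-1/2}$. Thus (5.2) gives $j_z(x)\Lambda(x,y)=g_z(x)\Lambda(z,y)e^{i\Phi}$ with $|\Phi|\le C\sqrt\epsilon|x-y|$. Also $\|g_z(x)-g_z(y)\|_{L^2(dz)}\le C\sqrt\epsilon|x-y|$. Together these bounds give
$$\|j_z(y)-j_z(x)\Lambda(x,y)\|_{L^2(dz)}\le C\sqrt\epsilon\,|x-y| .$$

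Let $S^\circ$ have a rapidly decaying kernel $K$, and let $S$ have kernel $\Lambda K$. Then $S^\circ J-JS$ has the $L^2(dz)$-valued kernel $K(x,y)\big(j_z(y)-j_z(x)\Lambda(x,y)\big)$, so it is $O(\sqrt\epsilon)$. We apply this to $M^\circ$, $T^\circ$ and $T^{\circ*}$. As $U-T_{u_0}$ and $L-M_\lambda$ are $O(\epsilon)$, we obtain
$$M^\circ J=JL+O(\sqrt\epsilon),\qquad T^\circ J=JU+O(\sqrt\epsilon),\qquad T^{\circ*}J=JU^*+O(\sqrt\epsilon).$$
Finally, (5.1) gives
$$P(j_zf)-j_z(P-\mathcal A)f=\Lambda(z,\cdot)\big(Dg_z+a(\cdot,z)g_z\big)f .$$
Here $|a(x,z)|\le C\sqrt\epsilon$ on the support of $g_z$, and $\int|Dg_z(x)|^2dz=C\epsilon$. Therefore $PJ=J(P-\mathcal A)+O(\sqrt\epsilon)$.

**Step 3: the lower bounds.** For a unit vector $c\in\ell^2(Y)$, apply Lemma 3.2 to $j_zc$ and integrate in $z$:
$$3b\le\langle Jc,M^\circ Jc\rangle+\|T^\circ Jc\|^2\le\langle c,Lc\rangle+\|Uc\|^2+C\sqrt\epsilon .$$
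Now let $f\in C_0^\infty(\mathbb R^2)$ be a unit vector. We may assume $\langle f,Hf\rangle\le2b$, since otherwise there is nothing to prove. Then $\|(P-\mathcal A)f\|\le C$, and in the same way
$$3b\le\|PJf\|^2+\langle f,V_\Gamma f\rangle+\|T^{\circ*}Jf\|^2\le\langle f,Hf\rangle+\|U^*f\|^2+C\sqrt\epsilon .$$
It suffices to take $C\sqrt\epsilon\le b$. ∎

**Proof of Theorem 2.2.** Apply Lemma 4.1 to $(H_1,H_2,W)=(H,L,U)$ and to $(L,H,U^*)$. In the second case we use $LU^*-U^*H=-(HU-UL)^*$ on $\mathcal D(H)$. We find that, for every coset, each point below $b$ of $\sigma(H)$ or $\sigma(L)$ lies within $C_0\delta$ of the other set.

Write $L_t$ for the operator $L$ on $\ell^2(t+\Gamma)$. Since $\mathfrak{Op}^{\epsilon,\kappa}(\lambda^\epsilon)$ is the direct integral of the $L_t$,
$$\operatorname{dist}\big(E,\sigma(\mathfrak{Op}^{\epsilon,\kappa}(\lambda^\epsilon))\big)=\operatorname*{ess\,inf}_{t\in\Omega}\ \operatorname{dist}(E,\sigma(L_t)).$$
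For $E\in\sigma(H)$ with $E<b$, the right side is at most $C_0\delta$. Conversely, a point $E<b$ of $\sigma(\mathfrak{Op}^{\epsilon,\kappa}(\lambda^\epsilon))$ is a limit of points below $b$ of the sets $\sigma(L_t)$. It therefore lies within $C_0\delta$ of $\sigma(H)$. This proves (i).

Part (ii) holds because $\lambda^\epsilon-\lambda_0=\epsilon B_0\mu$ on $\Sigma_b$. ∎

The proof did not use the positivity of the Hessian. Nor did it use the slow variation of the field: it needed only $|\mathcal B-h|+|\nabla_x\mathcal B|\le C\kappa\epsilon$.

## 7. The end points of the window

To decide when the window can be cut exactly at $0$ and $N\epsilon$, we locate the gaps. The last step below is the usual ladder argument for perturbed Landau levels; compare [RT].

**Proposition 7.1.** *Fix $N\geq1$. For small $\epsilon$ and $\kappa$, every $E\in\sigma(H)$ with $E\le N\epsilon$ lies within $C_N(\kappa\epsilon+\epsilon^{3/2})$ of some $\epsilon e_n$.*

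*Proof.* Write $\mathfrak{Op}=\mathfrak{Op}^{\epsilon,\kappa}$, $\Pi=D-\mathcal A-\theta_0$ and $S=(\frac12\operatorname{Hess}\lambda_0(\theta_0))^{1/2}$. Put $Q=(S\Pi)_1^2+(S\Pi)_2^2$.

Take a unit vector $f$ with $\|(H-E)f\|\le\epsilon^2$. Let $w$ be the function on $\mathbb R^2$ whose restriction to each coset is $U^*f$. Integrating (2.2) over the cosets gives
$$C^{-1}\le\|w\|\le C,\qquad\|(\mathfrak{Op}(\lambda^\epsilon)-E)w\|\le C\delta .\tag{7.1}$$

**Step 1: $\langle w,Qw\rangle\le C\epsilon$.** Fix $j$, and let $\rho$ be a smooth real periodic function equal to $(\xi-\theta_0)_j$ on $\Sigma_{4b}$. Put $u=u_0+hu_1$. By (5.1), the restriction of $\Pi_jw$ to a coset is $T_{\rho u}^*f+O(\epsilon)$. By Lemma 5.1, $T_{\rho u}^*=M_\rho U^*+O(\epsilon)$. Thus $\Pi_jw=\mathfrak{Op}(\rho)w+O(\epsilon)$.

For large $C'$, the function $C'\lambda-\rho^2$ is positive on $\mathbb T_*$ except for a non-degenerate zero at $\theta_0$. By Morse's lemma and a quadratic partition of unity, it is a finite sum of squares of smooth real functions. For any such function $\rho'$, (5.2) gives $\mathfrak{Op}(\rho'^2)=\mathfrak{Op}(\rho')^2+O(\epsilon)$. Hence, by (7.1) and $E\le N\epsilon$,
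$$\|\mathfrak{Op}(\rho)w\|^2\le C'\langle w,\mathfrak{Op}(\lambda)w\rangle+C\epsilon\le C\epsilon .$$
This proves the claim. It follows that, for a large fixed $R$, the spectral projection $F=\mathbf 1_{[0,R\epsilon]}(Q)$ satisfies $\|Fw\|\ge\|w\|/2$.

**Step 2: comparison with $Q$.** After the dilation $x'=\sqrt\epsilon\,x$, the operator $\epsilon^{-1/2}\Pi$ is a magnetic momentum for the field $B_0+\kappa B(\sqrt\epsilon x')$. This field is uniformly bounded with all its derivatives. So is its potential (5.1) on discs of fixed radius, each with the gauge centered at its own center. Summing the interior elliptic estimates for $(Q/\epsilon)^2$ over such discs gives
$$\|(\gamma\cdot\Pi)^kF\|\le C|\gamma|^k\epsilon^{k/2},\qquad k\le3 .$$

Formula (1.1) can be written as $\mathfrak{Op}(\ell)=\sum_\gamma\hat\ell(\gamma)e^{-i\gamma\cdot\theta_0}e^{-i\gamma\cdot\Pi}$. Apply Taylor's formula to $s\mapsto e^{-is\gamma\cdot\Pi}F$, to second order for $\ell=\lambda$ and to order zero for $\ell=\mu$. This yields
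$$\big\|\big(\mathfrak{Op}(\lambda^\epsilon)-Q-h\mu(\theta_0)\big)F\big\|\le C\epsilon^{3/2}.$$
Taking the adjoint and using (7.1), we get $\|(Q+h\mu(\theta_0)-E)Fw\|\le C(\kappa\epsilon+\epsilon^{3/2})$. So $E-h\mu(\theta_0)$ lies within $C(\kappa\epsilon+\epsilon^{3/2})$ of $\sigma(Q)\cap[0,R\epsilon]$.

**Step 3: the spectrum of $Q$.** Put $Z=(S\Pi)_1+i(S\Pi)_2$. Since $[\Pi_1,\Pi_2]=i\mathcal B$ and $\det S=\omega/2$,
$$Z^*Z=Q-\tfrac\omega2\mathcal B,\qquad ZZ^*=Q+\tfrac\omega2\mathcal B .$$
These operators have the same nonzero spectrum, and $\mathcal B=h+O(\kappa\epsilon)$. Hence each $s\in\sigma(Q)$ lies within $C\kappa\epsilon$ either of $\omega h/2$ or of $\sigma(Q)+\omega h$.

Let $s\le R\epsilon$ and let $\kappa$ be small. Because $Q\ge0$, the second alternative can be iterated only a bounded number of times. Thus $s=\omega h(n+\frac12)+O(\kappa\epsilon)$ for some $n\ge0$. ∎

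**Proof of Corollary 2.3.** Let $S_1,S_2$ be the two spectra. Put $\eta=C_0\delta$, $I_0=[0,N\epsilon]$ and $X=(S_1\cup S_2)\cap I_0$. Form $I$ by lengthening $I_0$ by $\eta$ at each end which lies within $\eta$ of a point of $X$.

By Theorem 2.2(i), every point of $X$ lies within $\eta$ of both $S_1$ and $S_2$. By the choice of $I$, it lies within $\eta$ of both $S_1\cap I$ and $S_2\cap I$. Every point of $I\setminus I_0$ lies within $2\eta$ of $X$. This proves (2.1).

If an end has been lengthened, then $\sigma(H)$ has a point within $2\eta$ of $0$ or of $N\epsilon$. By Proposition 7.1, applied with $N+1$, some $e_n$ lies within $C(\kappa+\epsilon^{1/2})$ of $0$ or of $N$. For small $\epsilon$ and $\kappa$ this is impossible unless $0$ or $N$ is one of the $e_n$. ∎
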